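\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}

\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\rank}{rk}
\DeclareMathOperator{\divisor}{div}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Finite subgroups of $\PGL_2(\Q)$ and large class groups:\\
a short proof\footnote{MSC classes: 11R29 (Primary), 12E25 (Secondary)}}
\author{Claude}
\date{Autonomous unpublished manuscript}
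\maketitle

\begin{abstract}
J.~Gillibert and P.~Gillibert proved that, for $n$ coprime to $6$, every
nontrivial finite subgroup $G$ of $\PGL_2(\Q)$ is the Galois group of
infinitely many number fields whose class group contains $(\Z/n\Z)^{\#G-1}$.
We give a short proof which needs no machine computation. It applies to all odd
$n$. For the dihedral group of order $2r$ it applies to all $n$, and raises the
rank from $2r-1$ to $3r-1$.
\end{abstract}


\section{Introduction}

Let $n>1$ be an integer. For a number field $K$ with ideal class group $\Cl(K)$,
write $\rank_n\Cl(K)$ for the largest $s$ such that $(\Z/n\Z)^s$ embeds in
$\Cl(K)$. A folklore conjecture predicts that this rank takes arbitrarily large
values on the fields of any fixed degree greater than $1$.

In the direction of this conjecture, Yamamoto \cite{Yamamoto70} obtained rank at
least $2$ for infinitely many imaginary quadratic fields. Nakano obtained rank
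at least $r_2+1$ in each signature $(r_1,r_2)$ of degree greater than $1$
\cite{Nakano85}, and rank at least $2$ for cyclic cubic fields \cite{Nakano86}.
Further results are described in the survey \cite{gl20}. In several signatures,
Nakano's general bound was improved by the following theorem of J.~Gillibert and
P.~Gillibert \cite{GG}.

\begin{theorem}
\label{thm:main}
Let $G$ be a nontrivial finite subgroup of $\PGL_2(\Q)$, and let $n>1$ be
coprime to $6$. There are infinitely many pairwise non-isomorphic Galois
extensions $K/\Q$ with group $G$ such that $\rank_n\Cl(K)\geq\#G-1$.
\end{theorem}

Every finite subgroup of $\PGL_2(\Q)$ is isomorphic to $\Z/r\Z$ or to the
dihedral group $D_r$ of order $2r$, with $r\in\{1,2,3,4,6\}$
\cite[Prop.~1.1]{Beauville}. This leaves eight nontrivial groups. The proof in
\cite{GG}, which is the only one we know of, builds a family of polynomials and a
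list of units for each of them, under congruence conditions found and checked
with Pari/GP. The purpose of this note is to give a simpler proof. The same
argument yields more.

\begin{theorem}
\label{thm:more}
\leavevmode
\begin{enumerate}
\item[(1)] The conclusion of Theorem~\ref{thm:main} holds for every odd $n>1$.
\item[(2)] For $r\in\{1,2,3,4,6\}$ and every $n>1$, there are infinitely many
pairwise non-isomorphic totally imaginary Galois extensions $K/\Q$ with group
$D_r$ such that $\rank_n\Cl(K)\geq 3r-1$.
\end{enumerate}
\end{theorem}

Table~\ref{table1} compares these bounds with the earlier ones. The paper
\cite{GG} also provides numerical congruences and counts its fields by
discriminant; we do not pursue these complements.

\begin{table}[ht]
\caption{Lower bounds for $\rank_n\Cl(K)$ in infinite families with group $G$.
The earlier bounds are those recorded in \cite[Table~1]{GG}.}
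\label{table1}
\medskip
\centering
\begin{tabular}{|c|c|c|c|c|c|}
\hline
 & \multicolumn{3}{c|}{earlier} & \multicolumn{2}{c|}{Theorem~\ref{thm:more}}\\
$G$ & $n$ & rank & source & $n$ & rank\\
\hline
$\Z/3\Z$ & any & 2 & \cite{Nakano86} & odd & 2\\
$\Z/4\Z$ & odd & 3 & \cite{GG} & odd & 3\\
$\Z/6\Z$ & coprime to $6$ & 5 & \cite{GG} & odd & 5\\
\hline
$D_1=\Z/2\Z$ & any & 2 & \cite{Yamamoto70} & any & 2\\
$D_2$ & any & 4 & \cite{Yamamoto70} & any & 5\\
$D_3$ & odd & 5 & \cite{GG} & any & 8\\
$D_4$ & coprime to $6$ & 7 & \cite{GG} & any & 11\\
$D_6$ & coprime to $6$ & 11 & \cite{GG} & any & 17\\
\hline
\end{tabular}
\end{table}

We keep from \cite{GG} the curve $Y^N=h(X)$, where the zeros and the poles of $h$
are two orbits of $G$. To pass from functions on a curve to ideal classes we use
Hilbert's irreducibility theorem and the unit theorem, following Levin
\cite{levin07} and Gillibert--Levin \cite{gl12}. The difficulty in this method is
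to make the values of the functions generate $N$-th powers of ideals, including
at the primes of bad reduction. Most of the work in \cite{GG} is spent on this
point.

We deal with it by dividing each function by its conjugates under $G$. It then
suffices that the valuation of each function be \emph{constant} modulo $N$ along
a fibre of $h$. This is an open condition, so it can be tested on a single fibre,
which may depend on the prime and may be reducible or ramified. In a coordinate
$w$ on which $G$ acts by $w\mapsto\zeta w^{\pm1}$, the fibre $\{0,\infty\}$ works
for all the dihedral groups, and a fibre of roots of unity works for all the
cyclic ones.

Three of the ingredients have precedents. Specializing $p$-adically near a
totally ramified fibre is the method of Bilu--Gillibert \cite{bg18}, who credit
the idea to Mestre. Building $N$-th powers into the branch points is done in
\cite{levin07}. The coordinate $w$ is the one behind the Kummer theory of
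Rikuna's cyclic polynomials \cite{Komatsu}. We use no result of these papers or
of \cite{GG}: beyond basic algebraic number theory, the proof needs only
Hilbert's theorem and the above list of groups.


\section{Galois covers of $\PP^1$ with many independent functions}
\label{sec:covers}

In this section and the next we fix an integer $N>1$ and the following data:
\begin{itemize}
\item a subgroup $G\leq\PGL_2(\Q)$ of finite order $d\geq2$;
\item points $a,b$ such that $\Sigma:=Ga\cup Gb$ consists of $2d$ distinct
rational numbers;
\item a $G$-invariant function $h\in\Q(X)$ of the form
$$
h=\lambda\prod_{\sigma\in G}\frac{X-\sigma a}{X-\sigma b},
\qquad\lambda\in\Q^\times.
$$
\end{itemize}
They will be chosen in \S\ref{sec:proof}. Put $s=2d-2$. For each of the $s$
points $c\in\Sigma\setminus\{a,b\}$, let
$$
f_c=\frac{X-c}{X-b},\qquad
g_c=\prod_{\sigma\in G}\frac{f_c}{f_c\circ\sigma}.
$$
These functions have no zero or pole outside $\Sigma$. For $e=(e_c)\in\Z^s$ we
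write $g^e=\prod_c g_c^{e_c}$, and similarly for other families indexed by $c$.

The polynomial $Y^N-h$ is Eisenstein at the place $X=a$. It therefore defines a
field
$$
F=\Q(X,Y),\qquad Y^N=h(X),
$$
which is totally ramified over $\Q(X)$ at that place.

\begin{lemma}
\label{lem:cover}
\leavevmode
\begin{enumerate}
\item[(1)] The extension $F/\Q(Y)$ is Galois with group $G$.
\item[(2)] If $g^e$ is an $N$-th power in $F$, then $N\mid de_c$ for all $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $h$ is invariant, $G$ acts faithfully on $F$ by substitution in $X$,
fixing $Y$. The equation $h(X)=Y^N$ gives $[F:\Q(Y)]\leq d$, so the fixed field
is $\Q(Y)$.

(2) The divisor of $\prod_\sigma f_c\circ\sigma$ is $\divisor(h)$ if $c\in Ga$,
and zero if $c\in Gb$. Up to a constant, $g_c$ is thus $f_c^d/Y^N$ or $f_c^d$. The
hypothesis now gives $\kappa f^{de}=\phi^N$ with $\kappa\in\Q^\times$ and
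$\phi\in F$. As $\kappa f^{de}$ is a unit at $X=a$, the extension
$\Q(X,\phi)/\Q(X)$ is unramified there. It is also totally ramified there, since
it lies in $F$. Hence $\phi\in\Q(X)$, and $de_c=N\ord_c(\phi)$.
\end{proof}


\section{Arithmetic specialization}
\label{sec:specialization}

For a prime $p$, let $v_p$ be the valuation of $\overline{\Q}_p$ with $v_p(p)=1$.

\begin{definition}
An element $y\in\Q_p^\times$ is \emph{balanced at $p$} if
$$
v_p\bigl(f_c(x)/f_c(x')\bigr)\in N\Z
$$
for all $c$ and all $x,x'\in\PP^1(\overline{\Q}_p)$ with $h(x)=h(x')=y^N$.
\end{definition}

This condition is open in $y$. Indeed, write $h=A(f_c)/B(f_c)$ with $A,B$ coprime
polynomials. The values of $f_c$ on $h^{-1}(y^N)$ are the roots of $A-y^NB$. Since
the fibre avoids $b$ and $c$, the coefficients of degrees $d$ and $0$ of this
polynomial are nonzero, so its Newton polygon is locally constant in $y$.

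Fix an integer $m\geq1$, depending only on $d$, such that every root of unity in a
number field of degree $d$ has order dividing $m$.

\begin{theorem}
\label{thm:specialization}
Assume that for every prime $p$ some element of $\Q_p^\times$ is balanced at $p$.
Let $I\subseteq\R$ be a nonempty open interval. Then there exist a Galois
extension $K/\Q$ with group $G$, a point $x\in\PP^1(K)$ and a rational number
$y\in I$ with $h(x)=y^N$, such that $\Cl(K)$ has a subgroup isomorphic to
$$
(\Z/N'\Z)^{2d-2-u},\qquad\text{where}\quad
N'=\frac{N}{\gcd(N,md)},\quad u=\rank_\Z\OO_K^\times.
$$
\end{theorem}

We use Hilbert's irreducibility theorem \cite[Ch.~9]{Serre} in this form:
\emph{given finitely many finite extensions of $\Q(T)$, there are infinitely many
$t\in\Z$ such that the place $T=t$ is inert in all of them.} This is the usual
statement, applied to the minimal polynomials of primitive elements.

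\begin{proof}
\emph{Step 1: choice of the field.}
Let $S$ be a nonempty finite set of primes such that, for $p\notin S$, the number
$\lambda$ is a $p$-adic unit and the elements of $\Sigma$ are $p$-integral and
distinct modulo $p$. By openness and weak approximation, some $y_0\in\Q\cap I$ is
balanced at all $p\in S$. If $M$ is a large power of $\prod_{p\in S}p$, then
$$
y=y_0+\frac{M}{1+Mt}
$$
has the same properties for all $t\in\Z$ with $|t|$ large. This formula is a
change of coordinate on $\PP^1$. By Hilbert's theorem we may therefore choose $t$
so that the place $Y=y$ of $\Q(Y)$ is inert in $F$ and in each field $F[Z]/(R)$,
where $R$ runs through the irreducible factors over $F$ of the polynomials
$Z^N-g^e$ with $e\in\{0,\dots,N-1\}^s$.

Let $P$ be the place of $F$ above $Y=y$, let $K$ be its residue field, and let
$x\in\PP^1(K)$ be the value of $X$ at $P$. By inertness and
Lemma~\ref{lem:cover}(1), $K/\Q$ is Galois with group $G$. As $h(x)=y^N\neq0$, we
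have $x\notin\Sigma$, and we may put
$$
\gamma_c=g_c(x)=\prod_{\sigma\in G}\frac{f_c(x)}{f_c(\sigma x)}\in K^\times.
$$
For $e\in\Z^s$ we claim that
\begin{equation}
\label{eq:independent}
\gamma^e\in(K^\times)^N\quad\Longrightarrow\quad N\mid de_c\ \text{ for all }c.
\end{equation}
We may assume $0\leq e_c<N$. By Hensel's lemma, one of the factors $R$ of $Z^N-g^e$
has a root in the completion $F_P$. By inertness, $R$ is irreducible over $F_P$.
So $R$ is linear, and Lemma~\ref{lem:cover}(2) gives the claim.

\smallskip
\emph{Step 2: each $\gamma_c$ generates the $N$-th power of a fractional ideal
$\fa_c$.}
Let $\fp$ be a prime of $K$ above $p$. If $p\in S$, then $N\mid\ord_\fp(\gamma_c)$
because $y$ is balanced at $p$. If $p\notin S$, we check that
$N\mid\ord_\fp f_c(x')$ for each $x'\in Gx$. When $x'$ is $\infty$ or is not
$\fp$-integral, $f_c(x')$ is a $\fp$-unit. Otherwise at most one of the numbers
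$x'-c'$, $c'\in\Sigma$, has nonzero order at $\fp$, and the equation $h(x')=y^N$
shows that this order is a multiple of $N$.

\smallskip
\emph{Step 3: counting relations.}
Let $\Lambda$ be the kernel of the map $\Z^s\to\Cl(K)$, $e\mapsto[\fa^e]$. For
$e\in\Lambda$, the number $\gamma^e$ is a unit times an $N$-th power. Hence the
homomorphism
$$
\Lambda\to K^\times/(K^\times)^N,\qquad e\mapsto\gamma^{me},
$$
takes values in the image of the group $(\OO_K^\times)^m\simeq\Z^u$ of $m$-th
powers of units. By \eqref{eq:independent}, its kernel lies in $N'\Z^s$. It follows
that the image of $\Lambda$ in $(\Z/N'\Z)^s$ can be generated by $u$ elements. By
the elementary divisor theorem, the subgroup $\Z^s/\Lambda$ of $\Cl(K)$ maps onto
$(\Z/N'\Z)^{s-u}$. Finally, every quotient of a finite abelian group is isomorphic
to one of its subgroups.
\end{proof}


\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:more}}
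\label{sec:proof}

\subsection{Choice of the homographies and of the orbits}

Both theorems depend only on the isomorphism class of $G$, so we may choose its
embedding in $\PGL_2(\Q)$. Let $z=\sqrt{-1}$ if $r\in\{1,2,4\}$, and $z=\sqrt{-3}$
if $r\in\{3,6\}$. The field $E=\Q(z)$ contains a primitive $r$-th root of unity
$\zeta$. We fix an embedding of $E$ in each $\overline{\Q}_p$.

The coordinate
$$
w=\frac{X+z}{X-z}
$$
maps $\PP^1(\Q)$ bijectively onto the elements of norm $1$ in $E$, with
$w(\infty)=1$. The homographies $w\mapsto\zeta w$ and $w\mapsto1/w$ thus preserve
$\PP^1(\Q)$, and so belong to $\PGL_2(\Q)$. The first generates $\Z/r\Z$, and
together they generate $D_r$. Put
$$
\alpha=\Bigl(\frac{1+2z}{1-2z}\Bigr)^N=\Bigl(1+\frac{4z}{1-2z}\Bigr)^N.
$$
The norm of $1\pm2z$ is $5$ or $13$, a prime which splits in $E$. Hence $\alpha$
has norm $1$, is not a root of unity, and satisfies
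\begin{equation}
\label{eq:alpha}
v_p(\alpha)\in N\Z\quad\text{for all }p,\qquad\qquad v_2(\alpha-1)\geq2.
\end{equation}

Define $a$ by $w(a)=\alpha$, and define $b$ and $h$ as follows:
\begin{align*}
G&=D_r: & w(b)&=\alpha^2, &
h&=\frac{w^r+w^{-r}-\alpha^r-\alpha^{-r}}{w^r+w^{-r}-\alpha^{2r}-\alpha^{-2r}};\\
G&=\Z/r\Z\ \ (r\geq2): & w(b)&=\alpha^{-1}, &
h&=\frac{w^r-\alpha^r}{1-\alpha^rw^r}.
\end{align*}
The values of $w$ on $\Sigma$ are the numbers $\zeta^i\alpha^j$, with
$j\in\{\pm1,\pm2\}$ in the first case and $j=\pm1$ in the second. There are $2d$ of
them, and none equals $1$. In both cases $h$ is $G$-invariant of degree $d$, with
zeros $Ga$ and poles $Gb$. Conjugation of $E(X)$ over $\Q(X)$ inverts $w$ and
$\alpha$, hence fixes $h$, so $h\in\Q(X)$. We are therefore in the setting of
\S\ref{sec:covers}. Comparing divisors gives
\begin{equation}
\label{eq:fc}
f_c=\text{constant}\cdot\frac{w-w(c)}{w-w(b)}.
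\end{equation}

\subsection{Dihedral groups}

\begin{lemma}
\label{lem:dihedral}
If $G=D_r$, then $y=1$ is balanced at every prime.
\end{lemma}

\begin{proof}
The fibre $h^{-1}(1)$ consists of the two points $w=0$ and $w=\infty$. By
\eqref{eq:fc}, the ratio of the values of $f_c$ at these points is $w(c)/w(b)$.
This is a root of unity times a power of $\alpha$, so its valuation lies in $N\Z$
by \eqref{eq:alpha}.
\end{proof}

\subsection{Cyclic groups}

\begin{lemma}
\label{lem:cyclic}
If $G=\Z/r\Z$ and $N$ is odd, then for every prime $p$ some element of
$\Q_p^\times$ is balanced at $p$.
\end{lemma}

\begin{proof}
For a root of unity $\theta\in E$, the set $\{w^r=\theta\}$ is the fibre of $h$
above the number
$$
t_\theta=\frac{\theta-\alpha^r}{1-\alpha^r\theta},
$$
which is fixed by conjugation and hence rational. By \eqref{eq:fc}, it suffices to
find $\theta$ such that
\begin{enumerate}
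\item[(i)] $t_\theta$ is an $N$-th power in $\Q_p^\times$;
\item[(ii)] for each $c\in\Sigma$, the valuation $v_p(\xi-w(c))$ is the same for
all $r$-th roots $\xi$ of $\theta$.
\end{enumerate}

Suppose that $p$ is odd. Choose $\theta\in\{1,-1\}$ not congruent to $\alpha^r$,
where congruent means that the difference has positive valuation. Then
$t_\theta=\theta=\theta^N$, which gives (i). As $\theta=\theta^{-1}$, none of the
numbers $w(c)^r=\alpha^{\pm r}$ is congruent to $\theta$. So $w(c)$ is not congruent
to $\xi$, and $v_p(\xi-w(c))=\min\{0,v_p(w(c))\}$. This gives (ii).

Suppose that $p=2$, and take $\theta=\zeta$. Every root of unity $\eta\neq1$ has
$v_2(\eta-1)\leq1$, so \eqref{eq:alpha} implies
\begin{equation}
\label{eq:two}
v_2(\eta-\alpha^j)=v_2(\eta-1)\qquad\text{for all }j\in\Z.
\end{equation}
With $\eta=\zeta$, this shows that $t_\zeta$ lies in $\Z_2^\times$. That group is a
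pro-$2$ group and $N$ is odd, whence (i). If $w(c)=\zeta^i\alpha^{\pm1}$, then
\eqref{eq:two} gives $v_2(\xi-w(c))=v_2(\zeta^{-i}\xi-1)$. Here $\zeta^{-i}\xi$ is an
$r$-th root of $\zeta$, so it has order exactly $r^2$. Since $v_2(\eta-1)$ depends
only on the order of $\eta$, we obtain (ii).
\end{proof}

\subsection{Conclusion}

Let $n>1$, and assume that $n$ is odd in the cyclic case. Take $N=n^k$. By
Lemmas~\ref{lem:dihedral} and~\ref{lem:cyclic}, Theorem~\ref{thm:specialization}
gives a Galois extension $K_k/\Q$ with group $G$ whose class group contains
$(\Z/N'\Z)^{2d-2-u}$, where $N'=n^k/\gcd(n^k,md)$. For large $k$ we have $n\mid N'$.
Since $u\leq d-1$ by the unit theorem,
$$
\rank_n\Cl(K_k)\geq2d-2-u\geq d-1.
$$
The classical argument for infinitude now applies: the class number of $K_k$ is at
least $N'$, which tends to infinity with $k$, so the $K_k$ fall into infinitely
many isomorphism classes. This proves Theorem~\ref{thm:more}(1), and with it
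Theorem~\ref{thm:main}.

Now let $G=D_r$. The fibre $h^{-1}(1)=\{\pm z\}$ has no real point, so the compact
subset $h(\PP^1(\R))$ of $\PP^1(\R)$ does not contain $1$. Choose for $I$ an interval
around $1$ so small that $y^N\notin h(\PP^1(\R))$ for $y\in I$. The equation
$h(x)=y^N$ then shows that $K_k$ has no real embedding. Thus $u=r-1$ and
$2d-2-u=3r-1$, which proves Theorem~\ref{thm:more}(2). \qed

\begin{remark}
The bound $\#G-1$ can also be reached with totally real fields, for odd $n$ in the
cyclic case and for all $n$ in the dihedral case. Take $I=(0,\varepsilon)$ with
$\varepsilon$ small. The zeros of $h$ are real and simple, so $h^{-1}(y^N)$ consists
of $d$ distinct real points. Then $x$ has trivial stabilizer in $G$, and $K=\Q(x)$
is totally real.
\end{remark}


\end{document}
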